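\documentclass[a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{a4wide,amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=\roman*),topsep=3pt,itemsep=0pt}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}
\let\mf=\mathfrak
\let\mc=\mathcal
\newcommand{\C}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\g}{\mf{g}}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Perv}{Perv}

\title{Gelfand--Tsetlin modules over semisimple Lie algebras,\\ perverse sheaves and tensor categories}
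\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A chain of connected reductive subgroups of a complex semisimple group $G$ defines a commutative subalgebra $\Gamma$ of $U(\g)$, generated by the centers of their enveloping algebras. We prove that a finitely generated $\g$-module with a central character has finite $\Gamma$-multiplicities if and only if its Beilinson--Bernstein localization is regular holonomic and has characteristic variety inside an explicit isotropic cone. For a regular central character these modules are therefore equivalent to the twisted perverse sheaves on the flag variety with singular support in that cone. This covers all Gelfand--Tsetlin modules over $\mf{sl}(n)$ and $\mf{so}(n)$, the $\alpha$-Gelfand--Tsetlin modules with finite multiplicities in every type, and the $(\g,\mf{k})$-modules of finite type. We also answer a question of Kleshchev. Every tensor category of $\g$-modules with a locally finite action of the center of $U(\g)$ consists of modules which are locally finite for a single Borel subalgebra.
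\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

\emph{Gelfand--Tsetlin modules} are the main source of tractable simple weight modules with infinite-dimensional weight spaces. For $\mf{gl}(n)$ they are the modules on which the Gelfand--Tsetlin subalgebra acts locally finitely \cite{DFO}. The simple ones were classified by means of KLRW algebras in \cite{KTWWY}, \cite{Webster}, and they enter the recent classification of all simple weight $\mf{sl}(3)$-modules \cite{GHN}. This theory rests on multiplicity-free branching, which is not available for a general semisimple Lie algebra $\g$.

Futorny and Křižka \cite{FK1}, \cite{FK2} proposed to use a smaller commutative subalgebra and to require finite multiplicities. For a root $\alpha$ they considered the algebra $\Gamma_\alpha$ generated by a Cartan subalgebra and the Casimir element of the corresponding $\mf{sl}(2)$. Twisting generalized Verma modules gave them modules with finite $\Gamma_\alpha$-multiplicities. They realized the twisted Verma modules as $\mc{D}$-modules supported on a curve in the flag variety. Two problems arise from \cite{FK2}. The first is to realize Gelfand--Tsetlin modules geometrically in general. The second, attributed there to Kleshchev, asks whether Gelfand--Tsetlin modules over $\mf{gl}(n)$ or $\mf{sl}(n)$ form any tensor category beyond the category $\mc{O}$. We solve both problems.

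Let $1=G_0\subset G_1\subset\dots\subset G_r=G$ be any chain of connected reductive subgroups of a connected semisimple group $G$. Let $\Gamma\subset U(\g)$ be generated by the centers of the algebras $U(\g_i)$. Let $\Lambda$ be the set of $x\in\g^*$ such that, for every $i$, the closure of the $G_{i-1}$-orbit of $x|_{\g_i}$ contains $0$. Let $\mu\colon T^*X\to\g^*$ be the moment map of the flag variety. Our main result (Theorem \ref{thm:main}) gives, for every regular central character $\chi_\lambda$, an equivalence of abelian categories
\[
\left\{\begin{array}{c}\text{finitely generated $\g$-modules with central}\\ \text{character $\chi_\lambda$ and finite $\Gamma$-multiplicities}\end{array}\right\}
\simeq
\left\{\begin{array}{c}\text{$\lambda$-twisted perverse sheaves on $X$}\\ \text{with singular support in $\mu^{-1}(\Lambda)$}\end{array}\right\}.
\]
The theorem also characterizes these modules when the central character is singular. Thus having finite $\Gamma$-multiplicities is a topological property, and the simple modules are given by intersection cohomology complexes with finitely many possible supports. The local systems which occur are characterized by the condition on the singular support; we do not list them combinatorially. Some special cases appear in Table \ref{tab}.

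\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{c|c}
chain $G_1\subset\dots\subset G_r$ & modules with finite $\Gamma$-multiplicities\\ \hline
$H\subset G$ & generalized weight modules with finite multiplicities\\
$H\subset H\cdot\mathrm{SL}(2)_\alpha\subset G$ & $\alpha$-Gelfand--Tsetlin modules with finite multiplicities\\
$\mathrm{S}(\mathrm{GL}(i)\times\mathrm{GL}(1)^{n-i})$, $1\le i\le n$ & all Gelfand--Tsetlin modules over $\mf{sl}(n)$\\
$\mathrm{SO}(2)\subset\dots\subset\mathrm{SO}(n)$ & all Gelfand--Tsetlin modules over $\mf{so}(n)$\\
$K\subset G$ & locally $\mf{k}$-finite modules with finite multiplicities
\end{tabular}
\caption{Chains and the corresponding finitely generated modules}\label{tab}
\end{table}

The central point is that finite multiplicities force \emph{regular singularities}. For Harish-Chandra modules this holds because the group has finitely many orbits on $X$ \cite{BB}, and spherical subgroups also underlie the regularity theorems of \cite{Ginzburg89}, \cite{Li}. In our setting there are usually infinitely many orbits, and the modules need not be equivariant for any of the larger groups in the chain. For $(\g,\mf{k})$-modules of finite type Petukhov \cite{Petukhov} proved holonomicity and the finiteness of the set of supports. We know of no earlier proof of their regularity. Our proof combines semistable reduction \cite{Mumford} with Katz's relation between irregularity and $p$-curvature \cite{Katz}, through the $p$-supports of \cite{Kontsevich}, \cite{Bitoun}. For the converse we adapt the horocycle transform, by which Mirković and Vilonen \cite{MV} characterized character sheaves; see also \cite{Ginzburg89}. Null cone conditions play a similar role in the branching theory of Harish-Chandra modules \cite{Kobayashi}, \cite{Kitagawa}. For $\mf{gl}(n)$ the cone $\Lambda$ is the variety of strongly nilpotent matrices of Ovsienko \cite{Ovsienko}.

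The answer to Kleshchev's question is negative. If the center of $U(\g)$ acts locally finitely on a family of modules and on their pairwise tensor products, then the whole family is locally finite for one Borel subalgebra (Theorem \ref{thm:tensor}). In particular, there are exactly $n!$ maximal tensor categories of Gelfand--Tsetlin modules over $\mf{sl}(n)$, and their simple objects are highest weight modules. The closest earlier result is the theorem of Kobayashi and Oshima \cite{KO} on discretely decomposable tensor products of Harish-Chandra modules.

The paper is organized as follows. In Section \ref{sec:prelim} we express finite multiplicities through centralizer algebras and fix conventions on $\mc{D}$-modules. Section \ref{sec:reg} proves regularity and Section \ref{sec:converse} proves the converse. The geometric realization and its consequences are in Section \ref{sec:main}. Section \ref{sec:tensor}, which is independent of the others, treats tensor categories.

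\section{Preliminaries}\label{sec:prelim}

Unless another field is named, we work over $\C$. Let $G$ be a connected semisimple group with Borel subgroup $B=HN$, Weyl group $W$ and flag variety $X=G/B$. Lie algebras are denoted by the corresponding Gothic letters, and $\mf{z}_{\mf{a}}$ is the center of $U(\mf{a})$. We write $gx$ for the coadjoint action and $\mf{a}^\perp$ for the annihilator of $\mf{a}$.

\subsection{Chains and $\Gamma$-multiplicities}

Let $L\subset K$ be connected reductive groups. The \emph{null cone}
\[
\mc{N}(K,L)=\{x\in\mf{k}^*;\ 0\in\overline{Lx}\}
\]
is the zero set of the $L$-invariant polynomials without constant term. The algebra $A=U(\mf{k})^L$ is Noetherian, since $\gr A=S(\mf{k})^L$. We call a $\mf{k}$-module \emph{$A$-finite} if $\dim Av<\infty$ for all its vectors $v$. This property is preserved by subquotients, sums and extensions.

\begin{lemma}\label{lem:finite}
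\leavevmode
\begin{enumerate}
\item If $I\subset A$ is a left ideal of finite codimension, then $Q=U(\mf{k})/U(\mf{k})I$ has finite multiplicities for the adjoint action of $L$.
\item If $M$ is an $A$-finite $\mf{k}$-module and $E$ is a rational $K$-module, then $E\otimes M$ is $A$-finite.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Averaging over $L$ gives $Q^L=A/I$, so $(\gr Q)^L$ is finite dimensional. The algebra $\gr Q$ is a quotient of $S(\mf{k})$. Hence its isotypic components are finitely generated over $(\gr Q)^L$.

ii) We may assume $\dim E<\infty$. Let $I$ be the annihilator in $A$ of $v\in M$. The vector $u(e\otimes v)$ depends only on the image of $u\in U(\mf{k})$ in $\End E\otimes Q$ under the comultiplication. For $u\in A$ this image lies in $(\End E\otimes Q)^L$, which is finite dimensional by i).
\end{proof}

\begin{definition}
Fix a chain $1=G_0\subset G_1\subset\dots\subset G_r=G$ of connected reductive closed subgroups. Let $\Gamma$ be the subalgebra of $U(\g)$ generated by $\mf{z}_{\g_1},\dots,\mf{z}_{\g_r}$, and set
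\[
A_i=U(\g_i)^{G_{i-1}},\qquad \Lambda=\{x\in\g^*;\ x|_{\g_i}\in\mc{N}(G_i,G_{i-1})\text{ for }1\le i\le r\}.
\]
A $\g$-module is a \emph{$\Gamma$-weight module} if it is the direct sum of the generalized eigenspaces of $\Gamma$. It has \emph{finite $\Gamma$-multiplicities} if moreover these spaces are finite dimensional.
\end{definition}

The algebras $A_i$ commute with each other and with $\Gamma$, and $\mf{z}_{\g_i}\subset A_i$. We choose homogeneous generators $P_{ij}$ of positive degree of $S(\g_i)^{G_{i-1}}$, together with lifts $\widetilde{P}_{ij}\in A_i$. The $P_{ij}$ define a map $\mathbf{P}\colon\g^*\to\C^m$ with $\mathbf{P}^{-1}(0)=\Lambda$.

\begin{proposition}\label{prop:mult}
A finitely generated $\g$-module $M$ has finite $\Gamma$-multiplicities if and only if it is $A_i$-finite for every $i$.
\end{proposition}

\begin{proof}
The condition is necessary because $A_i$ preserves the generalized eigenspaces of $\Gamma$. We prove sufficiency for all connected reductive $G$ by induction on $r$, the case $r=0$ being trivial. Clearly $M$ is a $\Gamma$-weight module, and we may assume $M=U(\g)v$.

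Put $L=G_{r-1}$, let $I$ be the annihilator of $v$ in $A_r$, and let $Q=U(\g)/U(\g)I$. This is a $U(\mf{l})$-bimodule with finite $L$-multiplicities. It is annihilated on the right by $I\cap\mf{z}_{\mf{l}}$, which has finite codimension in $\mf{z}_{\mf{l}}$. The left action of $\mf{z}_{\mf{l}}$ preserves the isotypic components, so $Q$ is the sum of its generalized eigenspaces $Q_\nu$.

Each $Q_\nu$ is an admissible Harish-Chandra bimodule with finitely many generalized infinitesimal characters. By a theorem of Harish-Chandra it has finite length \cite[Chapter VII]{KV}. Hence $Q_\nu=U(\mf{l})E$ for a finite-dimensional $L$-stable subspace $E$. The generalized eigenspace $M_\nu=Q_\nu v$ is therefore finitely generated over $U(\mf{l})$, and the induction hypothesis applies to it.
\end{proof}

\subsection{$\mc{D}$-modules}

We use \cite{HTT} as a general reference. All $\mc{D}$-modules are algebraic, so regularity includes regularity at infinity. On a smooth affine variety $Z$ we identify them with modules over the ring $D(Z)$ of differential operators. The characteristic variety is denoted by $\Ch$. Regular holonomicity is preserved by subquotients, extensions, and direct and inverse images.

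Left and right translations on $G$ give homomorphisms $\tau,\tau'\colon U(\g)\to D(G)$. A $D(G)$-module is always regarded as a $\g$-module through $\tau$. The moment map $\mu$ of the left action identifies $T^*G$ with $G\times\g^*$. At a point $(g,x)$, the moment map of the right action is $-g^{-1}x$ and the Liouville form is $-\langle x,dg\,g^{-1}\rangle$.

For $\lambda\in\mf{h}^*$ let $\mc{D}_X^\lambda$ be the sheaf of twisted differential operators, normalized by $\mc{D}_X^{-\rho}=\mc{D}_X$. Let $\mc{M}_f(\g,\chi_\lambda)$ be the category of finitely generated $\g$-modules with central character $\chi_\lambda$. The functors $\Delta(M)=\mc{D}_X^\lambda\otimes_{U(\g)}M$ and $H^0(X,\cdot)$ relate it to coherent $\mc{D}_X^\lambda$-modules \cite{BB}, \cite{Kashiwara}. If $\lambda$ is anti-dominant, then $H^0$ is exact and $H^0(X,\Delta(M))=M$. If $\lambda$ is also regular, the two functors are inverse equivalences. Every central character has an anti-dominant representative.

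Let $\varpi\colon G\to X$ be the projection. A coherent $\mc{D}_X^\lambda$-module $\mc{M}$ pulls back to a $D(G)$-module $\varpi^*\mc{M}$. Its characteristic variety is the pull-back of $\Ch\mc{M}$, and $H^0(X,\mc{M})$ is an eigenspace of $\tau'(\mf{b})$ in it. The module $\mc{M}$ is regular holonomic if and only if $\varpi^*\mc{M}$ is. The Riemann--Hilbert correspondence identifies such modules with the category $\Perv^\lambda(X)$ of $\lambda$-twisted perverse sheaves, and it takes $\Ch$ to the singular support \cite{Kashiwara}. For integral $\lambda$ these are the ordinary perverse sheaves.

\section{Finite multiplicities and regular singularities}\label{sec:reg}

We first show that the Liouville form has at most a logarithmic pole along every arc on which $\mathbf{P}$ is bounded. Reduction modulo $p$ then turns this estimate into regularity.

\subsection{The Liouville form along arcs}

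Let $\KK=\bigcup_n\C((s^{1/n}))$ be the field of Puiseux series, with valuation ring $\OO$. Points with coordinates in $\OO$ are called \emph{integral}. The next lemma is a form of semistable reduction \cite{Mumford}.

\begin{lemma}\label{lem:ss}
Let $E$ be a finite-dimensional representation of a connected reductive group $L$. If all $L$-invariant polynomials are integral at $x\in E(\KK)$, then $\ell^{-1}x$ is integral for some $\ell\in L(\KK)$.
\end{lemma}

\begin{proof}
We may assume that $x$ is defined over $\C((s))$. Let $Z$ be the closure of its orbit in $E\times\operatorname{Spec}\C[[s]]$. This is an integral affine scheme, flat over $\C[[s]]$, in which the orbit is open and dense. By reductivity its ring of invariants is the image of $\C[[s]]\otimes\C[E]^L$, hence equals $\C[[s]]$. So $s$ is not invertible on $Z$, and the special fibre is nonempty. A curve through a closed point of this fibre which meets the orbit gives an $\OO$-point of $Z$ with generic point in the orbit.
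\end{proof}

For $g\in G(\KK)$ and $x\in\g^*(\KK)$ put $\theta(g,x)=\langle x,(s\partial_sg)g^{-1}\rangle\in\KK$. We have
\begin{equation}\label{eq:cocycle}
\theta(gh,x)=\theta(g,x)+\theta(h,g^{-1}x).
\end{equation}

\begin{proposition}\label{prop:log}
If $\mathbf{P}(x)$ is integral and $g^{-1}x\in\mf{n}^\perp(\KK)$, then $\theta(g,x)\in\OO$.
\end{proposition}

\begin{proof}
For $h\in G_i(\KK)$ the value $\theta(h,y)$ depends only on $y|_{\g_i}$. We begin with the following observation.

$(*)$ If $h\in G_i(\KK)$ and both $y$ and $h^{-1}y$ are integral on $\g_i$, then $\theta(h,y)\in\OO$.

Indeed, write the Cartan decomposition $h=h_1s^\nu h_2$, with $h_1,h_2\in G_i(\OO)$ and $\nu$ a rational cocharacter. By \eqref{eq:cocycle},
\[
\theta(h,y)=\theta(h_1,y)+\langle h_1^{-1}y,\nu\rangle+\theta(h_2,h_2h^{-1}y),
\]
and all three terms are integral.

Next we show by induction on $i$ that $\theta(h,x)\in\OO$ whenever $h\in G_i(\KK)$ and $h^{-1}x$ is integral on $\g_i$. This is trivial for $i=0$. For $i>0$, Lemma \ref{lem:ss} provides $\ell\in G_{i-1}(\KK)$ such that $\ell^{-1}x$ is integral on $\g_i$. Then
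\[
\theta(h,x)=\theta(\ell,x)+\theta(\ell^{-1}h,\ell^{-1}x).
\]
The first term is integral by induction and the second by $(*)$.

Finally let $y=g^{-1}x$. The $G$-invariant polynomials are integral at $y\in\mf{n}^\perp$, and they take the same values at its component in $\mf{h}^*$. This component is therefore integral, since $\mf{h}^*\to\mf{h}^*/W$ is finite. The nonzero weights of $\mf{n}^\perp$ lie in an open half-space, so $s^{-\nu}y$ is integral for some cocharacter $\nu$ of $H$. By the case $i=r$ above, $\theta(gs^\nu,x)=\theta(g,x)+\langle y,\nu\rangle$ is integral. Hence so is $\theta(g,x)$.
\end{proof}

\begin{corollary}\label{cor:isotropic}
The variety $\widetilde{\Lambda}=\{(g,x)\in T^*G;\ x\in\Lambda,\ g^{-1}x\in\mf{n}^\perp\}$ is isotropic, and so is $\mu^{-1}(\Lambda)\subset T^*X$.
\end{corollary}

\begin{proof}
If $(g,x)\in\widetilde{\Lambda}(\KK)$, then $(g,cx)\in\widetilde{\Lambda}(\KK)$ for all $c\in\KK$. So $c\,\theta(g,x)\in\OO$ for all $c$, which gives $\theta(g,x)=0$. Thus the Liouville form vanishes along every formal arc in $\widetilde{\Lambda}$. The pull-back of $\mu^{-1}(\Lambda)$ to $T^*G$ lies in $\widetilde{\Lambda}$.
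\end{proof}

We now turn Proposition \ref{prop:log} into a polynomial identity, which can be reduced modulo $p$. Let $\overline{C}$ be a smooth connected affine curve with an \'etale coordinate $t$ having a single zero $o$. Put $C=\overline{C}\setminus\{o\}$ and let $\gamma\colon C\to G$ be a morphism. For $(c,y)\in C\times\mf{n}^\perp$ set
\[
x=\gamma(c)y,\qquad f=\big\langle x,\big((t\partial_t\gamma)\gamma^{-1}\big)(c)\big\rangle.
\]

\begin{lemma}\label{lem:identity}
There are $b_0,\dots,b_q\in\C[\overline{C}\times\C^m]$ with $b_0\equiv1\pmod t$ such that on $C\times\mf{n}^\perp$ we have
\begin{equation}\label{eq:identity}
\sum_{j=0}^q b_j(c,\mathbf{P}(x))\,f^{q-j}=0.
\end{equation}
\end{lemma}

\begin{proof}
We may assume $f\ne0$. Let $Z\subset\overline{C}\times\C^m\times\C$ be the closure of the image of $\{f\neq0\}$ under the map $(c,\mathbf{P}(x),1/f)$. Denote the last coordinate by $u$.

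Suppose that $Z$ meets $\{t=u=0\}$. By curve selection there is a $\KK$-point $(c,y)$ such that $c$ tends to $o$, $\mathbf{P}(x)$ is integral and $f$ is not. Since $t(c)$ is nonzero and has positive valuation, $s\partial_st(c)/t(c)$ is a unit of $\OO$. By the chain rule $\theta(\gamma(c),x)$ is this unit times $f$, which contradicts Proposition \ref{prop:log}.

By the Nullstellensatz the ideal of $Z$ therefore contains an element $\sum_{j=0}^qb_ju^j$ with $b_0\equiv1\pmod t$. Multiplying by $f^q$ gives \eqref{eq:identity}.
\end{proof}

\subsection{Reduction modulo $p$}

The following computation goes back to Katz \cite{Katz}.

\begin{lemma}\label{lem:katz}
Let $\Bbbk$ be a field of characteristic $p>0$. Let $E$ be a $\Bbbk((t))$-vector space with a connection $\vartheta$ along $t\partial_t$ and with a basis $e,\vartheta e,\dots,\vartheta^{n-1}e$. Write $\vartheta^ne=\sum_{j=1}^nc_j\vartheta^{n-j}e$. If some $c_j$ has a pole, then the linear operator $\psi=\vartheta^p-\vartheta$ has an eigenvalue of negative valuation.
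\end{lemma}

\begin{proof}
Let $v$ be the $t$-adic valuation and put $\sigma=\max_j(-v(c_j)/j)>0$. Define
\[
w\Big(\sum_{j<n}a_j\vartheta^je\Big)=\min_j\,(v(a_j)-j\sigma).
\]
The operator $\vartheta$ lowers $w$ by at most $\sigma$. On the associated graded module, which is free over $\Bbbk[t^{\pm1}]$, it induces a linear operator of degree $-\sigma$. This is the companion matrix of a monic polynomial different from $T^n$, so none of its powers kills the class of $e$. The operator $\psi$ induces its $p$-th power. Hence $w(\psi^le)=-lp\sigma$ for all $l$. If all eigenvalues of $\psi$ were integral, $w(\psi^le)$ would be bounded below by the Cayley--Hamilton theorem.
\end{proof}

\begin{theorem}\label{thm:regular}
Let $\mc{M}$ be a $D(G)$-module generated by a finite-dimensional subspace $V$ which is stable under all $A_i$ and annihilated by $\tau'(\mf{n})$. Then $\Ch\mc{M}\subset\widetilde{\Lambda}$, and $\mc{M}$ is regular holonomic.
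\end{theorem}

\begin{proof}
Consider the good filtration generated by $V$. The symbols of $\tau(\widetilde{P}_{ij})$ and of $\tau'(\mf{n})$ kill $V$ in $\gr\mc{M}$, hence kill $\gr\mc{M}$. So $\Ch\mc{M}\subset\widetilde{\Lambda}$, and $\mc{M}$ is holonomic by Corollary \ref{cor:isotropic}. Suppose that a composition factor $\mc{Q}$ of $\mc{M}$ is not regular.

\smallskip
\emph{Step 1: an irregular curve.} Choose an affine open set $G^\circ\subset G$ with \'etale coordinates $y_1,\dots,y_d$, $z_1,\dots,z_{d'}$ such that $Y=G^\circ\cap\operatorname{supp}\mc{Q}$ is nonempty and is given by $z=0$. After shrinking $G^\circ$, Kashiwara's equivalence gives
\[
\mc{Q}(G^\circ)=\bigoplus_\beta\partial_z^\beta\mc{E},
\]
where the common kernel $\mc{E}$ of the $z_j$ is a free $\C[Y]$-module of finite rank. The operators $\partial_{y_j}$ define a flat connection on $\mc{E}$, and $\mc{Q}$ is its minimal extension.

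This connection is not regular. So there is a curve $\gamma\colon C\to Y$, as in Lemma \ref{lem:identity}, such that $\gamma^*\mc{E}$ is irregular at $o$. Let $\vartheta$ be the covariant derivative along $t\partial_t$. After shrinking $\overline{C}$, the cyclic vector theorem gives a basis $e,\dots,\vartheta^{n-1}e$ of $\gamma^*\mc{E}$. In the relation $\vartheta^ne=\sum c_j\vartheta^{n-j}e$ some $c_j$ has a pole at $o$, since otherwise this basis would span a $\vartheta$-stable lattice.

\smallskip
\emph{Step 2: reduction.} Choose a finitely generated subring $R\subset\C$ over which all these data are defined. The data include the groups, the elements $\widetilde{P}_{ij}$ and their matrices in a basis of $V$, a basis of $\mc{E}$ with its connection matrices, and the identity \eqref{eq:identity}. We shall enlarge $R$ finitely many times.

Let $D_R\subset D(G^\circ)$ be generated by the functions and vector fields defined over $R$. Put $\mc{M}_R=D_RV_R\subset\mc{M}(G^\circ)$. We may assume that $\mc{M}_R$ contains lifts of the basis of $\mc{E}$. These generate a submodule $\mc{M}'_R$ which maps onto $\mc{Q}_R=\bigoplus_\beta\partial_z^\beta\mc{E}_R$. By generic freeness, applied to an associated graded module, we may assume that $\mc{M}_R/\mc{M}_R'$ is flat over $R$.

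Fix a homomorphism $R\to\Bbbk=\overline{\mathbb{F}}_p$ and denote base change by the subscript $\Bbbk$. Then $\mc{Q}_\Bbbk$ is a subquotient of $\mc{M}_\Bbbk$. The latter is generated by the image $V_\Bbbk$ of $V_R\otimes\Bbbk$, which is stable under the $\widetilde{P}_{ij}$ and killed by $\tau'(\mf{n}_\Bbbk)$. We may assume that some $c_j$ still has a pole at $o$.

By the Hilbert--Mumford criterion, the zero set of the $P_{ij}$ with $i$ fixed is a finite union of sets $G_{i-1}E$, where $E\subset\g_i^*$ is a subspace contracted to $0$ by a cocharacter of $G_{i-1}$. We may assume that this equality of constructible sets persists over $\Bbbk$. Then every invariant over $\Bbbk$ without constant term vanishes on the zero set of the $P_{ij}$. Over $\Bbbk$ too, the invariants are finitely generated and the quotient map is surjective. It follows that
\begin{equation}\label{eq:finiteinv}
S(\g_{i,\Bbbk})^{G_{i-1}(\Bbbk)}\text{ is a finite module over the subalgebra generated by the }P_{ij}.
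\end{equation}

\smallskip
\emph{Step 3: the $p$-support.} There is a Frobenius-semilinear ring homomorphism $\iota$ from $\Bbbk[T^*G^\circ]$ to the center of $D_\Bbbk$ \cite[Section 1.3]{BMR}. It sends a function $\phi$ on $G^\circ$ to $\phi^p$ and a vector field $\xi$ to $\xi^p-\xi^{[p]}$. Let $J$ be the ideal of all $\phi\in\Bbbk[T^*G^\circ]$ with $\iota(\phi)\mc{M}_\Bbbk=0$.

For $\xi\in\mf{n}_\Bbbk$ the central element $\tau'(\xi)^p-\tau'(\xi^{[p]})$ kills $V_\Bbbk$, hence $\mc{M}_\Bbbk$. So $J$ contains the equations $g^{-1}x\in\mf{n}^\perp$.

The semilinear homomorphism $S(\g_{i,\Bbbk})\to U(\g_{i,\Bbbk})$ defined by $\xi\mapsto\xi^p-\xi^{[p]}$ is equivariant. Hence $\iota(P_{ij}\circ\mu)$ lies in $\tau(A_i')$, where $A_i'=U(\g_{i,\Bbbk})^{G_{i-1}(\Bbbk)}$. By \eqref{eq:finiteinv} and passage to symbols, $A_i'$ is a finitely generated right module over the algebra generated by the $\widetilde{P}_{ij}$. Therefore $A_i'V_\Bbbk$ is finite dimensional. So a nonzero polynomial in the central element $\iota(P_{ij}\circ\mu)$ kills $V_\Bbbk$, and with it $\mc{M}_\Bbbk$. As $\Bbbk$ is perfect, $J$ contains a nonzero polynomial in $P_{ij}\circ\mu$. We have shown that every zero $(g,x)$ of $J$, over any extension field of $\Bbbk$, satisfies
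\begin{equation}\label{eq:psupp}
g^{-1}x\in\mf{n}^\perp\qquad\text{and}\qquad\mathbf{P}(x)\in\Bbbk^m.
\end{equation}

\smallskip
\emph{Step 4: the contradiction.} The operators $\psi_j=\partial_{y_j}^p$ on $\mc{E}_\Bbbk$ are $\Bbbk[Y]$-linear and commute. Since $p$-curvature is compatible with pull-back, on $\gamma^*\mc{E}_\Bbbk$ we have
\[
\vartheta^p-\vartheta=\sum_j\big(t\partial_t(y_j\circ\gamma)\big)^p\,\gamma^*\psi_j.
\]
Let $\mathbb{F}$ be an algebraic closure of $\Bbbk((t))$, and regard $\gamma$ as an $\mathbb{F}$-point of $Y$. By Lemma \ref{lem:katz}, the $\gamma^*\psi_j$ have a common eigenvector over $\mathbb{F}$, with eigenvalues $\eta_j^p$, such that $\sum_j\eta_j\,t\partial_t(y_j\circ\gamma)$ has negative valuation. Consider the covector $\omega=\sum_j\eta_j\,dy_j$ on $G^\circ$ at the point $\gamma$.

We claim that $\omega$ is a zero of $J$. Write $\phi\in J$ as a polynomial in the symbols of $\partial_y$ and $\partial_z$, with coefficients $\phi_{\alpha\beta}\in\Bbbk[G^\circ]$. The operator $\iota(\phi)=\sum\phi_{\alpha\beta}^p\partial_y^{p\alpha}\partial_z^{p\beta}$ kills $\mc{Q}_\Bbbk=\bigoplus_\beta\partial_z^\beta\mc{E}_\Bbbk$. Applying it to $\mc{E}_\Bbbk$ and taking the component $\beta=0$, we get $\sum_\alpha\phi_{\alpha0}^p\psi^\alpha=0$ on $\mc{E}_\Bbbk$. On the common eigenvector this reads $\phi(\omega)^p=0$, as claimed.

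Hence $x=\mu(\omega)$ satisfies \eqref{eq:psupp} with $g=\gamma$, and \eqref{eq:identity} applies to it. The coefficients $b_j$ now lie in $\Bbbk[[t]]$, and $b_0$ is a unit. So $f$ is integral over $\Bbbk[[t]]$. But
\[
f=-\omega(t\partial_t\gamma)=-\sum_j\eta_j\,t\partial_t(y_j\circ\gamma)
\]
has negative valuation. This contradiction proves the theorem.
\end{proof}

\section{From characteristic varieties to finite multiplicities}\label{sec:converse}

We now prove the converse of Theorem \ref{thm:regular}, for one step of the chain at a time.

\subsection{Direct images}

\begin{lemma}\label{lem:direct}
Let $Z,Y,Y'$ be smooth varieties, $f\colon Y\to Y'$ a morphism and $\Xi\subset T^*Z$ a closed conic subset. Let $\mc{M}$ be a regular holonomic module on $Z\times Y$ with $\Ch\mc{M}\subset\Xi\times T^*Y$. Then the cohomology modules of $(\mathrm{id}\times f)_+\mc{M}$ have characteristic varieties in $\Xi\times T^*Y'$.
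\end{lemma}

\begin{proof}
By the theorems of Nagata and Hironaka, $f$ is the composite of the embedding of the complement of a divisor into a smooth variety and a proper map. For the proper map we use Kashiwara's estimate for direct images \cite[Proposition 5.4.4]{KS}. For the open embedding we use Ginzburg's formula \cite[Theorem 3.2]{Ginzburg86}. It states that the characteristic variety of the direct image of a regular holonomic module is the limit of $\Ch\mc{M}+\epsilon\,d\log h$ as $\epsilon\to0$, where $h$ is a local equation of the divisor. Here $h$ does not depend on the point of $Z$. In both cases the component in $T^*Z$ stays in $\Xi$.
\end{proof}

\subsection{Equivariant modules}

Let $L\subset K$ be connected reductive groups, and put $A=U(\mf{k})^L$ and $\mc{N}=\mc{N}(K,L)$. Let $B_K\subset K$ be a Borel subgroup with unipotent radical $N_K$, and put $X_K=K/B_K$. For a smooth affine variety $Y$ we let $K$ act on $K\times Y$ by left translations, with moment map $\mu$. We say that a $D(K\times Y)$-module $\mc{M}$ is \emph{of null type} if it is regular holonomic, $L$-equivariant, and satisfies $\mu(\Ch\mc{M})\subset\mc{N}$.

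\begin{lemma}\label{lem:Nequiv}
If $\mc{M}$ is of null type and is equivariant for right translations by $N_K$, then $\mc{M}$ is $A$-finite.
\end{lemma}

\begin{proof}
The hypotheses pass to composition factors, so let $\mc{M}$ be simple. On $\Ch\mc{M}$ the moment map of the right action takes values in $\mf{n}_K^\perp\cap\mc{N}(K,K)=\mf{b}_K^\perp$. The components of $\Ch\mc{M}$ are thus Lagrangian subvarieties on which the moment map of $B_K$ vanishes, and so they are $B_K$-stable.

Consequently $\mc{M}$ is the minimal extension of an irreducible regular connection on a $B_K$-stable open part of its support. We may take this part of the form $B_K\times Y^\circ$. The group $\pi_1(B_K)$ is central in $\pi_1(B_K\times Y^\circ)$, so it acts by scalars in the monodromy representation. By regularity the connection is the external product of a connection on $Y^\circ$ and the rank one connection on $B_K$ given by a character of $\mf{b}_K$. Hence $\mc{M}$ is the pull-back of a simple holonomic module $\mc{M}_0$ on $X_K\times Y$, twisted along $X_K$.

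Tensoring $\mc{M}_0$ with a sufficiently ample equivariant line bundle on $X_K$ does not change its pull-back. So we may assume that $M_0=H^0(X_K\times Y,\mc{M}_0)$ is nonzero. It is a $U(\mf{k})\otimes D(Y)$-submodule of $\mc{M}$, and hence a rational $L$-module.

A nonzero finite-dimensional $L$-stable subspace of $M_0$ generates a good filtration of $\mc{M}_0$. This induces an $L$-stable filtration of $M_0$ with $\gr M_0\subset H^0(\gr\mc{M}_0)$. The map $T^*X_K\times T^*Y\to\mf{k}^*\times T^*Y$ is proper. Therefore $\gr M_0$ is finitely generated over $S(\mf{k})\otimes\C[T^*Y]$, and its support $\Sigma$ lies in the image of $\Ch\mc{M}_0$. In particular $\Sigma\subset\mc{N}\times T^*Y$.

Let $E$ be a simple $L$-module. The module $\Hom_L(E,\gr M_0)$ is finitely generated over $S(\mf{k})^L\otimes\C[T^*Y]$, and the invariants of positive degree in $S(\mf{k})$ act on it nilpotently. So it is finitely generated over $\C[T^*Y]$. Its support lies in the projection of $\Sigma$ to $T^*Y$. Since $\Sigma$ is closed and $L$-stable, this projection equals $\{\eta;\ (0,\eta)\in\Sigma\}$. It is therefore contained in the projection of $\Ch\mc{M}_0\cap(X_K\times T^*Y)$, where $X_K$ denotes the zero section. The latter projection is isotropic, because on that intersection the Liouville form of $T^*Y$ agrees with that of $T^*(X_K\times Y)$, which vanishes there.

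Thus $\Hom_L(E,M_0)$ is a holonomic $D(Y)$-module. The algebra $A$ acts on it by endomorphisms, and a holonomic module has a finite-dimensional endomorphism algebra. So $M_0$ is $A$-finite. By simplicity $\mc{M}=\C[K]M_0$, which is a quotient of the $\mf{k}$-module $\C[K]\otimes M_0$. Lemma \ref{lem:finite} ii) finishes the proof.
\end{proof}

\begin{proposition}\label{prop:null}
Every module $\mc{M}$ of null type is $A$-finite.
\end{proposition}

\begin{proof}
Let $a\colon K\times K\times Y\to K\times Y$ be the multiplication map, and let
\[
\pi\colon K\times K\times Y\to K\times(N_K\backslash K)\times Y
\]
be the projection. Consider the horocycle transform $\mc{H}=\pi_+a^*\mc{M}$. Its cohomology modules are regular holonomic. They are equivariant for $L$ acting on the first factor on the left. They are also equivariant for $N_K$ acting on the first factor on the right, because $a$ is invariant under $(k_1,k_2)\mapsto(k_1n^{-1},nk_2)$.

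By Lemma \ref{lem:direct}, with $Z=K$ and $\Xi=K\times\mc{N}$, the moment map of the first factor sends their characteristic varieties into $\mc{N}$. So Lemma \ref{lem:Nequiv} applies to their restrictions to $K\times Y'$, for every affine open $Y'\subset(N_K\backslash K)\times Y$. The \v{C}ech spectral sequence shows that the hypercohomology of $\mc{H}$, as a complex of quasi-coherent sheaves, is $A$-finite.

The map $\pi$ is a principal $N_K$-bundle. Up to a shift, this hypercohomology is therefore the homology of the Chevalley--Eilenberg complex
\[
C_j=\C[K]\otimes\textstyle\bigwedge^j\mf{n}_K\otimes\mc{M}.
\]
Here the sections of $a^*\mc{M}$ are identified with functions $\phi\colon K\to\mc{M}$. An element $\xi\in\mf{n}_K$ acts by $(\xi\phi)(k)=(\Ad(k)\xi)\phi(k)$, and $\mf{k}$ acts on $\C[K]\otimes\mc{M}$ as on a tensor product.

The group $B_K$ acts rationally on $C_\bullet$, by right translations on $\C[K]$ and by the adjoint action on $\mf{n}_K$. This action commutes with $\mf{k}$ and with the differential. We compute the hypercohomology $\mathbb{H}^0(B_K,C_\bullet)$ in two ways.

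First, each $H^i(B_K,H_j(C_\bullet))$ is a subquotient of a direct sum of copies of $H_j(C_\bullet)$, as the Hochschild complex shows. Hence $\mathbb{H}^0(B_K,C_\bullet)$ is $A$-finite.

Second, the vector bundle on $X_K$ associated with $\mf{n}_K$ is the cotangent bundle. So
\[
H^i(B_K,C_j)=H^i(X_K,\Omega^j_{X_K})\otimes\mc{M}.
\]
This vanishes for $i\ne j$, so the corresponding spectral sequence degenerates. Its term with $i=j=0$ is the $\mf{k}$-module $\mc{M}$. Thus $\mc{M}$ is a subquotient of $\mathbb{H}^0(B_K,C_\bullet)$, and it is $A$-finite.
\end{proof}

\subsection{The general case}

\begin{theorem}\label{thm:converse}
Let $\mc{M}$ be a regular holonomic $D(G)$-module with $\mu(\Ch\mc{M})\subset\Lambda$. Then $\mc{M}$ is $A_i$-finite for every $i$.
\end{theorem}

\begin{proof}
Put $L=G_{i-1}$ and $K=G_i\times L$, with $L$ embedded diagonally in $K$. The map
\[
b\colon K\times G\to G,\qquad b(h,\ell,g)=\ell^{-1}hg,
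\]
is smooth, surjective and invariant under left translations by $L$. Hence $b^*\mc{M}$ is regular holonomic and $L$-equivariant.

On $\Ch b^*\mc{M}$ the moment map of $K$ takes values of the form $(x,-x|_{\mf{l}})$, where $x$ is $L$-conjugate to the restriction to $\g_i$ of an element of $\Lambda$. So $x\in\mc{N}(G_i,L)$ and $(x,-x|_{\mf{l}})\in\mc{N}(K,L)$. Thus $b^*\mc{M}$ is of null type, and it is $U(\mf{k})^L$-finite by Proposition \ref{prop:null}.

Finally, $A_i\subset U(\mf{k})^L$. The injective map $b^*\colon\mc{M}\to b^*\mc{M}$ commutes with $A_i$, because the elements of $A_i$ are $\Ad(L)$-invariant.
\end{proof}

\section{Geometric realization of Gelfand--Tsetlin modules}\label{sec:main}

\subsection{The equivalence of categories}

Let $\Perv^\lambda_\Lambda(X)$ be the full subcategory of $\Perv^\lambda(X)$ consisting of the objects with singular support in $\mu^{-1}(\Lambda)$.

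\begin{theorem}\label{thm:main}
Let $\lambda\in\mf{h}^*$ be anti-dominant.
\begin{enumerate}
\item A module $M\in\mc{M}_f(\g,\chi_\lambda)$ has finite $\Gamma$-multiplicities if and only if $\Delta(M)$ is regular holonomic and $\Ch\Delta(M)\subset\mu^{-1}(\Lambda)$.
\item If $\mc{M}$ is a regular holonomic $\mc{D}_X^\lambda$-module with $\Ch\mc{M}\subset\mu^{-1}(\Lambda)$, then $H^0(X,\mc{M})$ has finite $\Gamma$-multiplicities.
\item If $\lambda$ is regular, then the modules in $\mc{M}_f(\g,\chi_\lambda)$ with finite $\Gamma$-multiplicities form a category equivalent to $\Perv^\lambda_\Lambda(X)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $\mc{M}$ be as in ii). The finitely generated $\g$-module $H^0(X,\mc{M})$ embeds into $\varpi^*\mc{M}$, which is $A_i$-finite for all $i$ by Theorem \ref{thm:converse}. Proposition \ref{prop:mult} gives ii). Since $M=H^0(X,\Delta(M))$, it also gives the sufficiency in i).

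Conversely, let $M$ have finite $\Gamma$-multiplicities. A finite sum of generalized eigenspaces of $\Gamma$ generates $M$. This sum is finite dimensional and stable under all $A_i$. Its image in $\varpi^*\Delta(M)$ generates this $D(G)$-module and is killed by $\tau'(\mf{n})$. Theorem \ref{thm:regular} now gives the necessity in i).

Statement iii) follows from i) by the Beilinson--Bernstein and Riemann--Hilbert correspondences.
\end{proof}

\begin{remark}
Regularity cannot be omitted. For $\g=\mf{sl}(2)$ and the chain $H\subset G$, a simple nondegenerate Whittaker module has a holonomic localization with characteristic variety in $\mu^{-1}(\Lambda)$. Yet $\mf{h}$ has no eigenvector in it.
\end{remark}

\begin{corollary}
Every finitely generated $\g$-module with finite $\Gamma$-multiplicities has finite length. For $\lambda$ anti-dominant, the simple ones with central character $\chi_\lambda$ correspond bijectively to those intersection cohomology complexes in $\Perv^\lambda_\Lambda(X)$ whose $\mc{D}_X^\lambda$-module has a nonzero global section. The last condition is automatic for regular $\lambda$. The support of such a complex is the projection to $X$ of an irreducible component of $\mu^{-1}(\Lambda)$.
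\end{corollary}

\begin{proof}
Such a module has a finite filtration whose quotients have central characters. Holonomic modules have finite length, and $H^0$ is exact and sends a simple module to a simple module or to zero. This gives the first statement. Each simple $M$ is the space of sections of a unique simple $\mc{D}_X^\lambda$-module, which is a quotient of $\Delta(M)$. So Theorem \ref{thm:main} gives the bijection. The conormal variety of the support is Lagrangian and lies in the isotropic variety $\mu^{-1}(\Lambda)$, hence it is a component.
\end{proof}

\subsection{Special chains}

For the chains in the third and fourth rows of Table \ref{tab}, the algebra $\Gamma$ is the classical Gelfand--Tsetlin subalgebra. In these cases $A_i$ is generated by $\mf{z}_{\g_i}$ and $\mf{z}_{\g_{i-1}}$, and likewise for the symmetric algebras \cite{Knop}. By Proposition \ref{prop:mult}, all finitely generated $\Gamma$-weight modules then have finite multiplicities.

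\begin{corollary}
Let $\g$ be $\mf{sl}(n)$ or $\mf{so}(n)$, and let $\lambda$ be anti-dominant and regular. The category of finitely generated Gelfand--Tsetlin modules with central character $\chi_\lambda$ is equivalent to $\Perv^\lambda_\Lambda(X)$. Here $\Lambda$ is the variety of matrices in $\g$ all of whose upper left square corners are nilpotent.
\end{corollary}

For the chain $K\subset G$, Theorem \ref{thm:main} strengthens the main result of \cite{Petukhov}.

\begin{corollary}
Let $K\subset G$ be a connected reductive subgroup and let $\lambda$ be anti-dominant. Every $(\g,\mf{k})$-module of finite type in $\mc{M}_f(\g,\chi_\lambda)$ has a regular holonomic localization.
\end{corollary}

\begin{remark}
For the chain in the second row of Table \ref{tab}, $\Gamma$ is generated by $\Gamma_\alpha$ and $\mf{z}_\g$. So Theorem \ref{thm:main} describes all finitely generated $\alpha$-Gelfand--Tsetlin modules with finite multiplicities and a central character.

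Part ii) of the theorem also extends the geometric induction of \cite{FK2} to every chain with $G_1=H$. Let $L=G_{r-1}$ and let $\kappa\colon X_L\to X$ be a closed $L$-orbit. Let $\mc{F}$ be a regular holonomic twisted $\mc{D}$-module on $X_L$ which satisfies the condition on the characteristic variety for the chain $G_1\subset\dots\subset L$. The stabilizer in $L$ of a point of $X_L$ contains a maximal torus of $G$. Hence $\mu$ maps $T^*X|_{X_L}$ into $\mc{N}(G,L)$. It follows that $\Ch\kappa_+\mc{F}\subset\mu^{-1}(\Lambda)$, so $H^0(X,\kappa_+\mc{F})$ has finite $\Gamma$-multiplicities.
\end{remark}

\section{Tensor categories of Gelfand--Tsetlin modules}\label{sec:tensor}

We identify $\g^*$ with $\g$ by the Killing form. The associated variety of a finitely generated module $M$ is denoted by $\mc{V}(M)\subset\g$. If $y\in\g$ acts locally finitely on $M$, then $y\perp\mc{V}(M)$, as one sees from a $y$-stable finite-dimensional generating subspace.

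\begin{proposition}\label{prop:key}
Let $M$ and $M'$ be $\g$-modules, with $M'$ finitely generated. If the Casimir element acts locally finitely on $M$, $M'$ and $M\otimes M'$, then every $y\in\mc{V}(M')$ acts locally nilpotently on $M$.
\end{proposition}

\begin{proof}
Let $\{x_i\}$ and $\{x^i\}$ be dual bases of $\g$. The operator $\Omega=\sum_ix_i\otimes x^i$ is a linear combination of three commuting Casimir operators. So it acts locally finitely on $M\otimes M'$.

Let $F_jM'$ be the filtration generated by a finite-dimensional generating subspace $F_0M'$. The fibre of $\gr M'$ at $y$ is nonzero, so some $v'\in F_0M'$ has a nonzero image $v'(y)$ in it. For $v\in M$, all the vectors $\Omega^j(v\otimes v')$ lie in $M\otimes F_dM'$ for some $d$. For $j>d$ we therefore have
\[
\sum x_{i_1}\cdots x_{i_j}v\otimes x^{i_1}\cdots x^{i_j}v'=0\qquad\text{in }M\otimes\gr_jM'.
\]
In the fibre at $y$ each $x^i$ acts by the scalar $(x^i,y)$, and $\sum_i(x^i,y)x_i=y$. Hence $y^jv\otimes v'(y)=0$, that is, $y^jv=0$.
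\end{proof}

For a Borel subalgebra $\mf{b}'$, let $\widehat{\mc{O}}(\mf{b}')$ be the category of locally $\mf{b}'$-finite $\g$-modules. It is closed under tensor products. Its finitely generated objects are finite extensions of highest weight modules.

\begin{theorem}\label{thm:tensor}
Let $\mc{C}$ be a class of $\g$-modules such that $\mf{z}_\g$ acts locally finitely on $M$ and on $M\otimes M'$ for all $M,M'\in\mc{C}$. Then $\mc{C}\subset\widehat{\mc{O}}(\mf{b}')$ for some Borel subalgebra $\mf{b}'$. If $\mf{h}$ acts locally finitely on the modules in $\mc{C}$, then $\mf{b}'$ can be chosen to contain $\mf{h}$.
\end{theorem}

\begin{proof}
Passing to submodules, we may assume that all modules in $\mc{C}$ are finitely generated. Let $\mf{u}$ be the linear span of all the varieties $\mc{V}(M)$ with $M\in\mc{C}$, and put $\mf{p}=\mf{u}^\perp$. By Proposition \ref{prop:key}, $\mf{u}$ has a basis of elements acting locally nilpotently on every $M\in\mc{C}$. In particular $\mf{u}\subset\mf{p}$.

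By Gabber's theorem \cite{Gabber}, the radical ideal of $\mc{V}(M)$ is closed under the Poisson bracket. So its linear part $\mc{V}(M)^\perp$ is a Lie subalgebra, as in \cite{Fernando}. Hence $\mf{p}$ is a subalgebra and $\mf{u}=\mf{p}^\perp$ is an ideal of $\mf{p}$. The Killing form of $\g$ vanishes on $\mf{u}$, so by Cartan's criterion $\mf{u}$ lies in a Borel subalgebra. The varieties $\mc{V}(M)$ consist of nilpotent elements, so $\mf{u}$ lies in the nilradical of this Borel subalgebra. It follows that $\mf{p}$ is parabolic, with nilradical $\mf{u}$.

Write $\g=\overline{\mf{u}}\oplus\mf{l}\oplus\mf{u}$, where $\mf{l}$ is a Levi factor of $\mf{p}$. Choose $h$ in the center of $\mf{l}$ with positive eigenvalues on $\mf{u}$. Let $M\in\mc{C}$. By the Poincar\'e--Birkhoff--Witt theorem and Lie's theorem, $M$ is the union of the subspaces $M^j=\{v;\ \mf{u}^jv=0\}$.

On $M^1$ the center $\mf{z}_\g$ acts through the Harish-Chandra homomorphism $\mf{z}_\g\to\mf{z}_{\mf{l}}$, which is finite. So $h$ acts locally finitely on $M^1$. The $\mf{l}$-module $M^{j+1}/M^j$ embeds into $\Hom(\mf{u}^{\otimes j},M^1)$. Hence $h$ acts locally finitely on $M$.

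Take an $h$-stable good filtration of $M$. Since $\mc{V}(M)\subset\mf{p}^\perp$, the elements of $\mf{p}$ act nilpotently on $\gr M$. So $\gr M$ is finitely generated over $S(\overline{\mf{u}})$. The generalized eigenspaces of $h$ in $M$ are therefore finite dimensional. They are stable under $\mf{l}$, so $M$ is locally finite over $\mf{l}$, and then over $\mf{p}$. Any Borel subalgebra $\mf{b}'\subset\mf{p}$ has the required property.

If $\mf{h}$ acts locally finitely, then $\mf{h}\perp\mc{V}(M)$ for all $M\in\mc{C}$. Thus $\mf{h}\subset\mf{p}$, and we may take $\mf{b}'\supset\mf{h}$.
\end{proof}

\begin{corollary}
\leavevmode
\begin{enumerate}
\item Let $\Gamma'\subset U(\g)$ be a commutative subalgebra containing $\mf{h}$ and $\mf{z}_\g$. Every class of $\Gamma'$-weight modules closed under tensor products is contained in one of the categories $\widehat{\mc{O}}(w\mf{b})$, $w\in W$. These are exactly the maximal such classes.
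\item A simple $\g$-module $M$ is a highest weight module for some Borel subalgebra if and only if $\mf{z}_\g$ acts locally finitely on $M\otimes M$.
\end{enumerate}
\end{corollary}

\begin{proof}
A finitely generated object of $\widehat{\mc{O}}(w\mf{b})$ has finite-dimensional generalized $\mf{h}$-weight spaces, and $\Gamma'$ preserves them. So $\widehat{\mc{O}}(w\mf{b})$ consists of $\Gamma'$-weight modules. None of these categories contains another, since a Verma module is locally finite for only one Borel subalgebra. Both statements now follow from Theorem \ref{thm:tensor}.
\end{proof}

For $\g=\mf{sl}(n)$ and the Gelfand--Tsetlin subalgebra, part i) answers Kleshchev's question. The case of $\mf{gl}(n)$ follows by restriction to $\mf{sl}(n)$. The larger tensor categories of $\alpha$-Gelfand--Tsetlin modules found in \cite{FK2} are possible because $\Gamma_\alpha$ does not contain $\mf{z}_\g$ when the rank of $\g$ exceeds one.

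\end{document}
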